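\documentclass[twocolumn,prd,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Vanishing $S$ and Delayed Unitarity Violation in Higgsless Models with Wavefunction Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the violation of tree-level unitarity can be delayed in a deconstructed Higgsless model in which wavefunction mixing cancels the $S$ parameter for brane-localized fermions. In the four-site model of Chivukula and Simmons the delay is less than $2\%$. We construct longer chains with $S=0$ whose unitarity scale, in all two-body channels, grows without limit. They retain the $a_1W\gamma$ coupling at order $M_W/M_\rho$, and their $\rho$ is lighter than their $a_1$. We then prove a lower bound on $S$ for an arbitrary moose graph with ghost-free mixing on its links, which shows that these chains are optimal up to a constant factor. The largest unitarity scale compatible with $S\le0$ is of order $\sqrt{8\pi}\,v\,(g_*/g_V)^{1/2}$, where $g_*$ is the largest gauge coupling and $g_V$ is the coupling of the diagonal subgroup of the strong groups.
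\end{abstract}

\maketitle

\section{Introduction}

Higgsless models \cite{Csaki} use massive vector bosons to postpone the violation of unitarity in longitudinal $W$ scattering beyond $\sqrt{8\pi}\,v\approx1.2$ TeV. If the fermions are brane-localized, the same bosons give a positive $S$ parameter \cite{PT,BPR}, and in an ordinary linear moose $S$ can be made small only by giving up the delay \cite{CDD,CSHKT}. One remedy is to delocalize the fermions \cite{CCGT,FGS}. Another is to add $L_{10}$-like operators that mix the gauge kinetic terms. Perelstein \cite{Perelstein} computed their effect on $S$ in a linear moose. Chivukula and Simmons \cite{CS}, following holographic technicolor \cite{HS}, showed that one such operator in a four-site model can set $S$ to zero. The $a_1$ is then lighter than the $\rho$, and couples to $W\gamma$ at order $M_W/M_\rho$. In the continuum, $S$ remains positive when the mixing is small, as found in a scan by Agashe {\it et al.} \cite{ACGR} and analytically, for slowly varying backgrounds, by Levkov {\it et al.} \cite{LRTZ}. These works leave open whether mixing large enough to cancel $S$ is compatible with any delay.

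In this note we answer that question for an arbitrary moose. We write the unitarity scale as
\begin{equation}
\Lambda^2\equiv 8\pi L\,v^2~,
\label{eq:L}
\end{equation}
so that $L=1$ means no delay. We first show that the four-site model with $S\le0$ has $L<1.04$. We then show that, for every $n\ge2$, a chain of $n+5$ sites with two mixed links has $S=0$ and $L>n$. Finally, we prove that every moose with $L\ge1$ obeys
\begin{equation}
S\ \ge\ \frac{2\pi}{g_*^2}\left(L-\frac1L\right)-\frac{8\pi}{g_V^2\,L}~,
\label{eq:main}
\end{equation}
with $g_*$ and $g_V$ defined in eqn.~(\ref{eq:gdefs}). Let $L_{\max}(R)$ be the supremum of $L$ over all mooses with $S\le0$ and $g_*/g_V\le R$. The chains and the bound together give, for $R\ge8$,
\begin{equation}
\frac R3-1\ \le\ L_{\max}(R)\ \le\ \sqrt{1+4R^2}~.
\label{eq:optimal}
\end{equation}
By comparison, a uniform chain without mixing, which has $S>0$, reaches $L=1+R^2$.

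We work at tree level throughout. As in \cite{CH}, $\Lambda$ is defined by the terms in the two-body amplitudes that grow linearly with $s$.

\section{The Model}

\subsection{A General Moose}

Consider any connected graph with sites $0,1,\ldots,N+1$. The fermions couple to a weak $SU(2)$ at site $0$ and a weak $U(1)$ at site $N+1$, with couplings $g_0=g$ and $g_{N+1}=g'$. The interior sites $1,\ldots,N$ carry $SU(2)$ groups with arbitrary couplings $g_i$. Each link $\ell=(ij)$ carries a nonlinear sigma model field $\Sigma_\ell=\exp(i\pi_\ell^a\sigma^a/f_\ell)$. With the couplings absorbed into the gauge fields $W_i=W_i^a\sigma^a/2$, the Lagrangian is
\begin{align}
{\cal L}={}&\sum_\ell\frac{f_\ell^2}{4}\,{\rm Tr}\,D^\mu\Sigma_\ell D_\mu\Sigma_\ell^\dagger-\sum_i\frac{1}{4g_i^2}\,\vec W_{i\mu\nu}^{\,2}\nonumber\\
&-\sum_{\ell=(ij)}\frac{\varepsilon_\ell}{g_ig_j}\,{\rm Tr}\left[W_{i\mu\nu}\Sigma_\ell W_j^{\mu\nu}\Sigma_\ell^\dagger\right]~.
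\end{align}
As in \cite{CS}, mixing is allowed on links that join interior sites. The vacuum is $\Sigma_\ell=1$. If the graph has loops, non-derivative terms may be added to give mass to the uneaten pions; they affect nothing below.

The kinetic matrix of the interior sites has entries $K_{ii}=1/g_i^2$ and $K_{ij}=\varepsilon_\ell/g_ig_j$. Our only assumption on the $\varepsilon_\ell$ is that there are no ghosts, so that $K$ is positive-definite. Writing $G=K^{-1}$, we define
\begin{equation}
g_*^2=\max_i G_{ii}~,\qquad \frac1{g_V^2}=\sum_{i,j=1}^NK_{ij}~.
\label{eq:gdefs}
\end{equation}
Here $G_{ii}$ is the squared coupling between two sources on site $i$ at short distance, which equals $g_i^2$ in the absence of mixing, and $g_V$ is the coupling of the diagonal $SU(2)$. Electroweak quantities will be expanded in $x=g/g_V$ at fixed $g'/g$ and fixed ratios of the interior couplings.

\subsection{The Chains}

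Our examples are linear mooses with $N=n+3$ and $n\ge2$, in which link $k$ joins sites $k-1$ and $k$. We take
\begin{align}
f_1^2=f_{N+1}^2&=240\,L_nv^2~,\nonumber\\
f_2^2=f_N^2&=5\,L_nv^2~,\\
f_3^2=\cdots=f_{N-1}^2&=L_nv^2~,\nonumber
\end{align}
where $L_n=n+49/120$, so that $\sum_k1/f_k^2=1/v^2$. The couplings and mixings are
\begin{gather}
g_1=g_N=\hat g/3~,\qquad g_2=g_{N-1}=\hat g~,\nonumber\\
g_3=\cdots=g_{N-2}=\tilde g~,\qquad \varepsilon_2=\varepsilon_N=-3/5~,
\end{gather}
and all other links are unmixed. The ratio $\tilde g/\hat g$ will be fixed by $S=0$. On sites $1,2$ the kinetic matrix is
\begin{equation}
\frac1{\hat g^2}\begin{pmatrix}9&-9/5\\-9/5&1\end{pmatrix}~,
\label{eq:block}
\end{equation}
which is positive-definite. For $g=g'=0$ the chain has a parity symmetry $i\to N+1-i$.

\section{Masses and Mixing Angles}

A mass eigenstate has a profile $\psi^i$ that solves $M\psi=m^2K\psi$ with $\psi^TK\psi=1$, where
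\begin{equation}
\psi^TM\psi=\frac14\sum_{\ell=(ij)}f_\ell^2\,(\psi^i-\psi^j)^2~.
\end{equation}
In these equations $K$ also includes the diagonal entries of the end sites, and $\psi^{N+1}=0$ for charged states.

\subsection{The Photon and the $W$-boson}

The photon has $\psi^i=e$ on every site, and hence $1/e^2=1/g^2+1/g'^2+1/g_V^2$.

For the $W$ it is convenient to view the moose as an electrical network with conductances $f_\ell^2$ (see \cite{Georgi} for a mechanical version of this analogy). Let $z_i\in[0,1]$ be the potential with $z_0=0$ and $z_{N+1}=1$, so that at each interior site
\begin{equation}
\sum_jf_{(ij)}^2\,(z_i-z_j)=0~.
\label{eq:kirchhoff}
\end{equation}
We label every link so that $z_i\le z_j$, and define
\begin{equation}
d_\ell=z_j-z_i~,\quad v^2=\sum_\ell f_\ell^2d_\ell^2~,\quad I_\ell=\frac{f_\ell^2d_\ell}{v^2}~.
\end{equation}
Up to corrections of relative order $x^2$, we then have $\psi_W^i=g(1-z_i)$ and $M_W^2=g^2v^2/4$.

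For any level $y\in(0,1)$ different from all the $z_i$,
\begin{equation}
\sum_{\ell:\ z_i<y<z_j}I_\ell=1~.
\label{eq:current}
\end{equation}
Indeed, eqn.~(\ref{eq:kirchhoff}) shows that the sum is independent of $y$, and its integral over $y$ is $\sum_\ell I_\ell d_\ell=1$. In particular $I_\ell\le1$. In a linear moose $I_\ell=1$ and $d_\ell=v^2/f_\ell^2$.

\subsection{The $\rho$ and $a_1$ of the Chains}

Set $g=g'=0$, so that $\psi$ vanishes on the end sites. We call the lightest parity-even state the $\rho$ and the lightest parity-odd state the $a_1$, and write $\mu=m^2/(\hat g^2L_nv^2)$. The trial vector with $\psi^2=-\psi^{N-1}$ and no other components shows that $\mu\le3/2$ for the $a_1$. The eigenvalue equation at site $1$ reads
\begin{equation}
(245-36\mu)\,\psi^1=\left(5-\tfrac{36}{5}\mu\right)\psi^2~.
\end{equation}
Every state with $\mu\le3/2$ therefore has
\begin{equation}
|\psi^1|\le|\psi^2|/30~,\qquad\psi^2\ne0~.
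\label{eq:psi12}
\end{equation}
For the second statement, note that $\psi^2=0$ would give $\psi^1=0$. The equations at sites $2,\ldots,N-2$ and at site $N$ would then make all other components vanish. It follows that these levels are nondegenerate.

Now reverse the sign of the $a_1$ profile on the right half of the chain. The resulting even vector has the same norm and no larger value of $\psi^TM\psi$. Since the levels are nondegenerate, we conclude that
\begin{equation}
m_\rho<m_{a_1}~.
\end{equation}

The spectrum is also bounded above. We have $\psi^TM\psi\le2\sum_iM_{ii}(\psi^i)^2$, and the block (\ref{eq:block}) is at least $2/5$ times its diagonal part. Hence
\begin{equation}
m^2\le\max(\tilde g^2,\,35\hat g^2)\,L_nv^2~.
\label{eq:mmax}
\end{equation}

\section{The Electroweak Parameters}

Following \cite{BPRS,Perelstein}, we integrate out the interior fields with the end fields held fixed. At zero momentum the solution is $W_i=(1-z_i)W_0+z_iW_{N+1}$. It is a stationary point of the mass term, so substituting it into ${\cal L}$ gives the quadratic effective action through ${\cal O}(p^2)$. The coefficient of the $W^3$--$B$ kinetic term is
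\begin{align}
\frac S{16\pi}&=\sum_{i,j=1}^NK_{ij}\,z_i(1-z_j)\nonumber\\
&=\sum_iK_{ii}\,q_i+\sum_{\ell=(ij)}K_{ij}\,(q_i+q_j+d_\ell^2)~,
\label{eq:S}
\end{align}
where $q_i=z_i(1-z_i)$. Custodial symmetry gives $T=0$. The remaining parameters $W$ and $Y$ of \cite{BPRS} come from ${\cal O}(p^4)$ terms and are ${\cal O}(x^4)$. Thus $S=0$ removes all precision electroweak corrections at ${\cal O}(x^2)$.

The four-site model has $g_1=g_2=\tilde g$, $f_1=f_3$, and one mixing $\varepsilon$. In terms of $w=v^2/f_2^2$, eqn.~(\ref{eq:S}) gives
\begin{equation}
S=\frac{8\pi}{\tilde g^2}\left[1-w^2+\varepsilon(1+w^2)\right]~,
\label{eq:S4}
\end{equation}
in agreement with \cite{CS}.

For the chains, $d_2=1/(5L_n)$, $z_1=d_2/48$ and $z_2=49d_2/48$. We find
\begin{equation}
\frac S{16\pi}=\frac A{\tilde g^2}-\frac{2B}{\hat g^2}~,
\end{equation}
where $A=q_3+\cdots+q_{N-2}$ and
\begin{equation}
B=\frac{4q_2+9d_2^2-36q_1}{5}=\frac{2}{15L_n}+\frac{349}{9000L_n^2}~.
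\end{equation}
Both are positive, so $S$ vanishes for
\begin{equation}
\tilde g^2/\hat g^2=A/2B~.
\label{eq:zeroS}
\end{equation}

The points $z_3,\ldots,z_{N-2}$ are spaced by $1/L_n$ and placed symmetrically about $1/2$. The central one or two of them give $A\ge1/4$, and the concavity of $z(1-z)$ gives $A\le L_n/6$. Since $B<1/16$ for $n\ge2$, we obtain $2<\tilde g^2/\hat g^2\le5L_n^2/8$. The largest $G_{ii}$ on a mixed site is $25\hat g^2/16$, so $g_*=\tilde g$ and
\begin{equation}
\frac{g_*^2}{g_V^2}=\frac{64}{5}\frac{\tilde g^2}{\hat g^2}+n-1\le9L_n^2~.
\label{eq:Rchain}
\end{equation}

\section{Triple Boson Vertices}

The photon profile is constant. The coefficient $\kappa_{\gamma WV}$ of $-ie\,V^+_\mu W^-_\nu A^{\mu\nu}$, for a heavy state $V$, is therefore $\sum_{ij}K_{ij}\psi_W^i\psi_V^i$, as in \cite{CS}. Subtracting $\psi_W^TK\psi_V=0$ leaves a sum over the mixed links,
\begin{equation}
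\kappa_{\gamma WV}=\sum_{\ell=(ij)}K_{ij}\,(\psi_W^i-\psi_W^j)(\psi_V^i-\psi_V^j)~.
\end{equation}
In the chains, the two mixed links add for a parity-odd state, giving
\begin{equation}
\kappa_{\gamma Wa_1}=\frac{18}{25L_n}\,\frac{g}{\hat g^2}\left(\psi_{a_1}^2-\psi_{a_1}^1\right)+{\cal O}(x^3)~.
\end{equation}
The leading term is ${\cal O}(x)$, and it is nonzero by eqn.~(\ref{eq:psi12}). For a parity-even state the two links cancel at this order, so $\kappa_{\gamma W\rho}={\cal O}(x^3)$. The radiative decays found in \cite{CS} thus survive, although the $a_1$ is now the heavier state.

\section{Unitarity}

\subsection{High-Energy Amplitudes}

By the equivalence theorem, the ${\cal O}(s)$ terms in the amplitudes are obtained by scaling all gauge couplings to zero at fixed $f_\ell$ and $\varepsilon_\ell$. We define $\Lambda$ as the largest $\sqrt s$ at which every eigenvalue of the resulting two-body partial-wave matrices has modulus at most $1/2$.

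Without mixing, only the link pions scatter in this limit \cite{CH}. With mixing the transverse vectors scatter as well, because their kinetic matrix ${\cal K}$ depends on the pions. (Related growth is used to limit operator coefficients in \cite{CMPR}.) Normalize the vectors so that ${\cal K}=1$ in the vacuum, and define there
\begin{equation}
X_a=\partial_a{\cal K}~,\qquad Y_{ab}=\partial_a\partial_b{\cal K}-\tfrac12\{X_a,X_b\}~,
\end{equation}
where $\partial_a=\partial/\partial\pi^a$. The amplitudes for a general ${\cal K}$ are given in eqns.~(47)--(50) of \cite{HJM}. Up to phases, and with superscripts denoting helicity, they are
\begin{align}
{\cal M}(\pi^a\pi^b\to V^\pm V^\pm)&=\tfrac12\,s\,Y_{ab}~,\nonumber\\
{\cal M}(\pi^a\pi^b\to V^+V^-)&=\tfrac14\left(uX_aX_b+tX_bX_a\right)~,\label{eq:amps}\\
{\cal M}(\pi^a\to V^\pm V^\pm)&=\tfrac12\,s\,X_a~.\nonumber
\end{align}
The last vertex generates four-vector scattering by pion exchange. Each channel in which both pairs have equal incoming helicities contributes $\frac14\sum_aX_a\otimes X_a$ times the Mandelstam variable of that channel.

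We represent two-particle states by unit-norm tensors in the flavor indices. The partial waves are then $a_J=\langle{\cal M}\,d^J\rangle/16\pi$, where $\langle\cdot\rangle$ is the angular average and $d^J$ is a Wigner function. There is an extra factor $1/\sqrt2$ for each pair $\pi\pi$ or $V^\pm V^\pm$. We quote the partial waves of link $\ell$ in units of $s/16\pi f_\ell^2$. In these units elastic $\pi_\ell\pi_\ell$ scattering gives $1$, $-1/2$ and $1/6$ for isospin $0$, $2$ and $1$.

\subsection{A Constraint on Each Link}

The pions of link $\ell=(ij)$ multiply $K_{ij}$ by the rotation $\exp(2\pi^aT_a/f_\ell)$, where the $T_a$ are the real antisymmetric generators of $SO(3)$. Let $P=e_ie_j^T+e_je_i^T$ and $E=e_ie_j^T-e_je_i^T$, with $e_i$ the unit vector of site $i$. Expanding the rotation, we find
\begin{align}
X_a&=\frac{2K_{ij}}{f_\ell}\,G^{1/2}EG^{1/2}\otimes T_a~,\nonumber\\
Y_{ab}&=\frac2{f_\ell^2}\,H\otimes\{T_a,T_b\}~,\\
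H&=G^{1/2}\left(K_{ij}P-K_{ij}^2\,EGE\right)G^{1/2}~.\nonumber
\end{align}
Let $\hat G$ be the $2\times2$ block of $G$ on sites $i,j$. Since $E\hat GE\hat G=-\det\hat G$, the nonzero eigenvalues of $H$ are those of $K_{ij}P\hat G+K_{ij}^2\det\hat G$. They are $c_\ell\pm h_\ell$, with
\begin{equation}
h_\ell=|K_{ij}|\sqrt{G_{ii}G_{jj}}~,\quad c_\ell=K_{ij}G_{ij}+K_{ij}^2\det\hat G~.
\end{equation}
Hence ${\rm Tr}\,H^2\ge2h_\ell^2$, whatever the rest of the moose may be.

Now apply the $J=0$ matrix to the isosinglet state $\pi_\ell^a\pi_\ell^a/\sqrt3$. Since $\sum_aT_a^2=-2$, the tensor $\sum_aY_{aa}/\sqrt3$ has norm $8({\rm Tr}\,H^2)^{1/2}/f_\ell^2$. The image therefore has an elastic component $1$, and components of norm at least $2\sqrt2\,h_\ell$ along each of $V^+V^+$ and $V^-V^-$. The matrix is Hermitian, so the norm of the image is at most its largest eigenvalue in modulus. With eqn.~(\ref{eq:L}), this gives
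\begin{equation}
f_\ell^2\ \ge\ L\,v^2\sqrt{1+16h_\ell^2}
\label{eq:link}
\end{equation}
on every link of every moose. On an unmixed link, including any link to an end site, we set $h_\ell=0$.

\subsection{The Four-site Model}

On the middle link $h=|\varepsilon|/(1-\varepsilon^2)$. By eqn.~(\ref{eq:S4}), $S\le0$ requires $|\varepsilon|\ge(1-w^2)/(1+w^2)$, and hence $h\ge(1-w^4)/4w^2$. Eqn.~(\ref{eq:link}) then becomes
\begin{equation}
L^{-2}\ge w^{-2}-w^2+w^6>0.937~,
\end{equation}
the minimum being at $w^4=(1+\sqrt{13})/6$. We conclude that $L<1.04$ and
\begin{equation}
\Lambda<1.02\,\sqrt{8\pi}\,v~.
\end{equation}
Without mixing the same moose reaches $L=3$, at $f_1=f_2$ (its longitudinal channels are analyzed in \cite{ADDF}). Cancelling $S$ removes essentially all of this delay.

\subsection{The Chains}

To establish a delay we must control all channels. The two mixed links of a chain share no site, so in the high-energy limit each link, together with the vectors it mixes, scatters only within its own sector. An unmixed link saturates unitarity at $s=8\pi f_\ell^2$.

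On a mixed link we have $c_\ell=0$ and $X_a=(2\lambda/f_\ell)E\otimes T_a$ up to a sign, where
\begin{equation}
\lambda^2=\frac{\varepsilon^2}{1-\varepsilon^2}=\frac9{16}~,\qquad h=\frac{|\varepsilon|}{1-\varepsilon^2}=\frac{15}{16}~.
\end{equation}
Every isospin factor in eqn.~(\ref{eq:amps}) and in pion exchange is of the form $\epsilon_{abe}\epsilon_{cde}$. As a map on pairs of indices this has norm $2$, whichever pair is incoming. The site indices contribute a factor $2$ in $s$-channel pion exchange, $\sqrt2$ in $\pi\pi\to VV$, and $1$ otherwise. Using $|d^J|\le1$ and $\langle|t|\rangle=\langle|u|\rangle=s/2$, we obtain the following upper bounds on the operator norms, with the helicity states combined:
\begin{center}
\begin{tabular}{lcl}
\hline
Process & Bound & Waves\\
\hline
$\pi\pi\to V^\pm V^\pm$ & $4h$ & $J=0$, $I=0,2$\\
$\pi\pi\to V^+V^-$ & $2\lambda^2$ & $J\ge2$\\
$VV\to VV$, $s$-channel & $4\lambda^2$ & $J=0$, $I=1$\\
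$V^\pm V^\pm\to V^\mp V^\mp$, $t$ and $u$ & $\lambda^2$ & $J\le1$\\
$V^+V^-\to V^+V^-$ & $\lambda^2$ & $J\ge2$\\
$V\pi\to V\pi$, no helicity flip & $3\lambda^2$ & $J\ge1$\\
$V\pi\to V\pi$, helicity flip & $2h$ & $J\ge1$\\
\hline
\end{tabular}
\end{center}
These processes, their inverses, and elastic $\pi\pi$ scattering are the only ones present.

For $J=0$ and even isospin the full matrix has norm at most $\max(1,\lambda^2)+4h=19/4$. For $J=0$ and $I=1$ the norm is at most $5\lambda^2=45/16$. For $J\ge1$ it is at most $3\lambda^2=27/16$ in the $\pi\pi$ and $VV$ channels, and $3\lambda^2+2h=57/16$ in the $V\pi$ channels. All of these are less than $5$, while the mixed links have $f_\ell^2=5L_nv^2$. The unitarity scale is therefore set by the $n$ central links:
\begin{equation}
L=L_n~,\qquad\Lambda=\sqrt{8\pi L_n}\,v~.
\end{equation}
The seven-site chain, $n=2$, already has $\Lambda\approx1.9$ TeV. By eqn.~(\ref{eq:mmax}), all vector masses lie well below $\Lambda$ when the overall scale of the gauge couplings is small. Neither $L$ nor the condition (\ref{eq:zeroS}) depends on that scale.

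For $R\ge8$, choose the largest $n$ with $3L_n\le R$. Then $L_n>R/3-1$, and $g_*/g_V\le R$ by eqn.~(\ref{eq:Rchain}). This proves the first inequality in eqn.~(\ref{eq:optimal}).

\section{A Lower Bound on $S$}

We now prove eqn.~(\ref{eq:main}) for an arbitrary graph. The idea is to write $S$ as a manifestly positive integral plus terms on the mixed links, and to control the latter with eqn.~(\ref{eq:link}). The decomposition is a version of the IMS localization formula for Schr\"odinger operators \cite{CFKS}.

Links with $d_\ell=0$ will drop out. For the others, eqn.~(\ref{eq:link}) says that $I_\ell\ge Ld_\ell\sqrt{1+16h_\ell^2}$. Define $r_\ell=3Ld_\ell$. Since $I_\ell\le1$, we have $r_\ell\le3$ and
\begin{equation}
h_\ell\le\frac{3I_\ell}{4r_\ell}\sqrt{1-\frac{r_\ell^2}{9}}\le I_\ell\,\frac{18-r_\ell^2}{24\,r_\ell}~.
\label{eq:hbound}
\end{equation}

\subsection{A Positive Decomposition}

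Let $D$ be the positive root of
\begin{equation}
12L^2D^2=1+4D~.
\label{eq:D}
\end{equation}
By eqns.~(\ref{eq:gdefs}) and (\ref{eq:S}),
\begin{equation}
{\cal S}\equiv\frac S{16\pi}+\frac D{g_V^2}=\sum_{i,j=1}^NK_{ij}Q_{ij}~,
\end{equation}
where $Q_{ij}=\frac14+D-(z_i-\frac12)(z_j-\frac12)>0$. Put $\chi_i=\sqrt{q_i+D}$, so that $Q_{ii}=\chi_i^2$. On a link, direct expansion gives $Q_{ij}^2-\chi_i^2\chi_j^2=(1+4D)d_\ell^2/4$. Since $\chi_i\chi_j\ge D$, it follows that
\begin{equation}
0\le Q_{ij}-\chi_i\chi_j\le\frac{(1+4D)\,d_\ell^2}{8D}=\frac{D\,r_\ell^2}{6}~.
\label{eq:Qbound}
\end{equation}

For real $y$, define a vector $\theta(y)$ on the interior sites, and its squared norm, by
\begin{equation}
\theta_i(y)=\chi_i\,e^{-3L|z_i-y|}~,\qquad{\cal N}(y)=\theta^TK\theta\ge0~.
\end{equation}
An elementary integral gives
\begin{equation}
3L\int_{-\infty}^\infty dy\;\theta_i\theta_j=\chi_i\chi_j\,(1+r)\,e^{-r}~,
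\end{equation}
with $r=3L|z_i-z_j|$. For $z_i=z_j$ this equals $Q_{ij}$. We therefore have the identity
\begin{align}
{\cal S}={}&3L\int_{-\infty}^\infty{\cal N}\,dy\nonumber\\
&+2\sum_{\ell=(ij)}K_{ij}\left[Q_{ij}-\chi_i\chi_j(1+r_\ell)e^{-r_\ell}\right]~.
\label{eq:IMS}
\end{align}

Let $\phi_i=G_{ii}^{-1/2}$ on the interior sites and $\phi_i=0$ on the end sites, and let $b_i=\phi_i\chi_i$. The Cauchy--Schwarz inequality $\theta_i^2\le G_{ii}\,\theta^TK\theta$ shows that, for every site,
\begin{equation}
{\cal N}(y)\ge b_i^2\,e^{-6L|z_i-y|}~.
\end{equation}
We restrict the integral in eqn.~(\ref{eq:IMS}) to $[0,1]$ and insert eqn.~(\ref{eq:current}). On each half of the interval $[z_i,z_j]$ we use the bound from the nearer site. The result is
\begin{align}
3L\int_{-\infty}^\infty{\cal N}\,dy&\ge\sum_\ell I_\ell\;3L\int_{z_i}^{z_j}{\cal N}\,dy\nonumber\\
&\ge\sum_\ell I_\ell\,\frac{b_i^2+b_j^2}2\left(1-e^{-r_\ell}\right)~.
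\label{eq:gain}
\end{align}

\subsection{The Mixed Links}

We have $|K_{ij}|=h_\ell\,\phi_i\phi_j$. By eqn.~(\ref{eq:Qbound}), the term of link $\ell$ in eqn.~(\ref{eq:IMS}) is at most
\begin{equation}
2h_\ell\,b_ib_j\left[1-(1+r_\ell)e^{-r_\ell}\right]+\tfrac13\,h_\ell\,\phi_i\phi_j\,D\,r_\ell^2
\end{equation}
in modulus. We apply eqn.~(\ref{eq:hbound}), in the weaker form $h_\ell\le3I_\ell/4r_\ell$ for the second term, and bound each product by half the sum of squares. Together with eqn.~(\ref{eq:gain}), this gives
\begin{equation}
{\cal S}\ge\sum_\ell\frac{I_\ell}2\left[(b_i^2+b_j^2)\,F(r_\ell)-(\phi_i^2+\phi_j^2)\,\frac{D\,r_\ell}4\right]~,
\label{eq:almost}
\end{equation}
where
\begin{equation}
F(r)=1-e^{-r}-\frac{18-r^2}{12\,r}\left[1-(1+r)e^{-r}\right]~.
\end{equation}
This function satisfies $F(r)\ge r/4$ for $0<r\le3$, because
\begin{align}
&12\,r\,e^r\left[F(r)-r/4\right]\nonumber\\
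&\qquad=(3-r)\left[r^2+4r+6-2(3-r)e^r\right]\nonumber\\
&\qquad=2(3-r)\sum_{k\ge4}\frac{(k-3)\,r^k}{k!}~.
\end{align}

Next, $b_i^2-D\phi_i^2=\phi_i^2q_i\ge q_i/g_*^2$. This also holds on the end sites, where $q_i=0$. Eqn.~(\ref{eq:almost}) therefore implies
\begin{equation}
{\cal S}\ge\frac{3L}{4g_*^2}\sum_\ell I_\ell\,d_\ell\,\frac{q_i+q_j}2~.
\end{equation}
The factor $d_\ell(q_i+q_j)/2$ equals $\int_{z_i}^{z_j}y(1-y)\,dy-d_\ell^3/6$. By eqn.~(\ref{eq:current}) the integrals sum to $1/6$. Since $d_\ell\le1/L$, we also have $\sum_\ell I_\ell d_\ell^3\le1/L^2$. Solving eqn.~(\ref{eq:D}) for $D$, we arrive at
\begin{equation}
S\ge\frac{2\pi}{g_*^2}\left(L-\frac1L\right)-\frac{8\pi}{3g_V^2}\,\frac{1+\sqrt{1+3L^2}}{L^2}~.
\label{eq:full}
\end{equation}
For $L\ge1$ we have $1+\sqrt{1+3L^2}\le3L$, and eqn.~(\ref{eq:main}) follows. If $S\le0$, then $L^2\le1+4g_*^2/g_V^2$, which is trivially true for $L<1$ as well. This is the second inequality in eqn.~(\ref{eq:optimal}).

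Note that both terms of the bound have the right order. A uniform unmixed chain has $S=(8\pi/3g_*^2)(L-1/L)$, so the coefficient of the first term cannot be raised by more than a factor $4/3$. For large $L$, eqn.~(\ref{eq:full}) allows $S\le0$ only up to $L\simeq1.52\,g_*/g_V$, while our chains reach $L\simeq0.35\,g_*/g_V$. The two differ by a factor of about $2$ in $\Lambda$. Finally, $g_V>e$ in every moose, so for $g_*\le4\pi$ no model in this class has both $S\le0$ and $\Lambda$ above about $11$ TeV.

\section{Summary}

Wavefunction mixing can cancel $S$ for brane-localized fermions and still allow a large delay of unitarity violation. The four-site model \cite{CS} does not achieve this, because the mixing it needs makes pion annihilation into transverse vectors too strong. Chains with two mixed links near their ends do. They also keep the ${\cal O}(M_W/M_\rho)$ coupling for $a_1\to W\gamma$, and they do not require an $a_1$ lighter than the $\rho$. The cancellation has a cost that no choice of graph or mixings can avoid: the attainable $\Lambda/\sqrt{8\pi}\,v$ is of order $(g_*/g_V)^{1/2}$, compared with $g_*/g_V$ for a uniform unmixed chain.

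These results concern the tree-level effective theory, and we have not computed corrections of order $m^2/s$. As in \cite{CS}, the mixing is of order one, $S=0$ is a tuning, and no high-energy completion is provided. The chains are controlled when $g,g'\ll g_V$ and the vector masses are well below $\Lambda$. The measured electroweak couplings are too large for both conditions to hold comfortably, and the models contain no Higgs boson, so we do not propose them as realistic.

\end{document}
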